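\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathsf M}
\newcommand{\E}{\mathsf E}
\newcommand{\Lm}{\mathsf L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\psd}{\mathop{\rm PD}\nolimits}

\title{Multivariate positive definite functions on spheres\\ without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schoenberg described the continuous positive definite functions on a sphere, and Musin extended the description to continuous kernels that also depend on a set of fixed points. We describe all such kernels, assuming neither continuity nor measurability. If the fixed points span a subspace of codimension at least three, then exactly two functions have to be added to the multivariate Gegenbauer polynomials. In particular, every positive definite function on $\Sp^{n-1}$, $n\ge3$, is continuous on $(-1,1)$. The condition on the codimension is sharp.
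\end{abstract}

\section{Introduction}

Let $X$ be a set. For a real symmetric function $K$ on $X\times X$ we write $K\succeq0$ if all finite matrices $\bigl(K(x_i,x_j)\bigr)$ are positive semidefinite. Let $\Sp^{n-1}$ be the unit sphere in $\R^n$, with inner product $x\cdot y$. We call a function $f:[-1,1]\to\R$ positive definite (p.d.) in $\Sp^{n-1}$ if $f(x\cdot y)\succeq0$. {\em No regularity of $f$ is included in this definition.}

Schoenberg's theorem \cite{Scho} states: {\em a continuous function $f$ is p.d. in $\Sp^{n-1}$, $n\ge2$, if and only if $f=\sum_{k\ge0}a_kG_k^{(n)}$ with $a_k\ge0$ and $\sum a_k<\infty$.} The $G_k^{(n)}$ are the Gegenbauer polynomials, with $G_k^{(n)}(1)=1$. Bochner \cite{Boc} obtained the corresponding expansion in zonal spherical functions for compact two-point homogeneous spaces.

Now fix a set $Q\subset\Sp^{n-1}$ of rank $m$, and consider kernels $K(x,y)\succeq0$ that depend only on $x\cdot y$ and on the distances from $x$ and $y$ to the points of $Q$. They have the form $F(x\cdot y,\bu,\bv)$, where $\bu,\bv\in\R^m$ are the projections of $x,y$ to the span of $Q$. Musin \cite[Theorem 3.3 and Corollary 3.2]{Mus} described the class $\psd(\Sp^{n-1},Q)$ of continuous $F$ of this kind: for $m\le n-2$ they are the series in multivariate Gegenbauer polynomials $G_k^{(n,m)}$ with coefficients $f_k(\bu,\bv)\succeq0$. The case $m=1$ underlies the bounds of Bachoc and Vallentin \cite{BV} for spherical codes, and larger $m$ are used in \cite{LMOV}. Kuryatnikova and Vera \cite{KV} extended the theorem to kernels that vary continuously with $Q$. All these results assume continuity.

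We study the following problem: {\em describe the class $\psd^*(\Sp^{n-1},Q)$ of all functions $F$ for which $F(x\cdot y,\bu,\bv)\succeq0$.} For $Q=\emptyset$ it asks which functions, applied entrywise, send every correlation matrix of rank at most $n$ to a positive semidefinite matrix.

When the rank is not bounded the answer is known. Rudin \cite{Rud} removed the continuity assumption for functions on $(-1,1)$, and Christensen and Ressel \cite{CR} did so for $[-1,1]$. Their results concern the sphere of infinite dimension. In $\R^n$, $n\ge2$, Crum \cite{Crum} proved that a {\em measurable} radial p.d. function is continuous away from the origin; see also \cite{GS}. The closest result without measurability that we know is a recent rigidity theorem of OpenAI \cite{OAI} for the discrete group of algebraic points of the plane: a rotation invariant probability measure on its dual that gives no mass to the continuous characters is the Haar measure. For three-space see \cite{KKV}. These statements are about the commutative group of translations, which a sphere does not have, and we do not use them.

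In this paper we solve the problem for all $n$ and $Q$. The main result (Theorem \ref{main}) is: {\em if $n-m\ge3$, then $\psd^*(\Sp^{n-1},Q)$ consists of the convergent series
$$
F=\sum_{k=0}^\infty f_k(\bu,\bv)\,G_k^{(n,m)}+f_+(\bu,\bv)\,G_+^{(n,m)}+f_-(\bu,\bv)\,G_-^{(n,m)}
$$
with $f_k,f_+,f_-\succeq0$.} The two new functions $G_\pm^{(n,m)}$ vanish unless the components of $x$ and $y$ orthogonal to $Q$ are parallel. For $n-m=2$ the statement is false, and the description involves discontinuous characters of the circle. To our knowledge the theorem is new already for $m=0$, in every dimension $n\ge3$.

The plan is as follows. Section 2 defines the functions $G_\pm^{(n,m)}$ and the invariant means that replace integrals. Section 3 treats $\Sp^2$ and contains most of the work. Section 4 extends the theorems of Schoenberg and Musin. Section 5 considers Euclidean and projective spaces. Section 6 deals with the functions used in upper bounds for spherical codes.

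\section{Gegenbauer functions and invariant means}

\noindent{\bf 2.1. Gegenbauer polynomials and their limits.}
Let $n\ge3$. The polynomials $G_k^{(n)}$ are orthogonal on $[-1,1]$ for the weight $(1-t^2)^{(n-3)/2}$. They satisfy $|G_k^{(n)}|\le1$, $G_k^{(n)}(-t)=(-1)^kG_k^{(n)}(t)$, and
\begin{equation}\label{decay}
G_k^{(n)}(t)=O\bigl(k^{-(n-2)/2}\bigr)
\end{equation}
uniformly on compact subsets of $(-1,1)$, see \cite[Theorem 8.21.8]{Sz}. Hence $G_{2k}^{(n)}$ and $G_{2k+1}^{(n)}$ converge pointwise to
$$
G_+(t):=\begin{cases}1,&t=\pm1,\\0,&|t|<1,\end{cases}
\qquad\qquad
G_-(t):=\begin{cases}t,&t=\pm1,\\0,&|t|<1.\end{cases}
$$
In particular, $G_+$ and $G_-$ are p.d. in $\Sp^{n-1}$. Put $G_\pm^{(n)}:=G_\pm$ and
$$
\Omega:=\{0,1,2,\ldots\}\cup\{+,-\}.
$$
A function has at most one expansion $\sum_{k\in\Omega}a_kG_k^{(n)}$ with $\sum|a_k|<\infty$. Indeed, orthogonality determines $a_0,a_1,\ldots$, and then the values at $\pm1$ determine $a_\pm$.

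\medskip

\noindent{\bf 2.2. Basic definitions.}
We choose coordinates in which $Q$ spans $\R^m\subset\R^n$. Let $B^m$ be the closed unit ball of $\R^m$, and let $h(\bu):=\sqrt{1-|\bu|^2}$. For $m<n$ any two points of $\Sp^{n-1}$ can be written as $x=(\bu,h(\bu)a)$ and $y=(\bv,h(\bv)b)$, with $\bu,\bv\in B^m$ and $a,b\in\Sp^{n-m-1}$. Then
\begin{equation}\label{ts}
t:=x\cdot y=\bu\cdot\bv+h(\bu)h(\bv)\,s,\qquad s:=a\cdot b.
\end{equation}
Functions $F(t,\bu,\bv)$ are considered only on the triples that come from pairs of points of the sphere.

\begin{defn}
Let $n-m\ge3$. Put $h_0:=1$ and $h_k:=h^k$ for $k=1,2,\ldots$, and let $h_+=h_-$ be the indicator function of $\{|\bu|<1\}$. For $k\in\Omega$, and $s$ as in \eqref{ts}, put
$$
G_k^{(n,m)}(t,\bu,\bv):=h_k(\bu)\,h_k(\bv)\,G_k^{(n-m)}(s).
$$
\end{defn}

If $h(\bu)h(\bv)=0$, then $s$ is not determined by $(t,\bu,\bv)$, but the right side does not depend on it. For integer $k$ these are the polynomials introduced in \cite{Mus}.

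The next lemma allows us to remove the terms $G_\pm$.

\begin{lemma}\label{perturb}
Let $X$ be a metric space without isolated points, let $K\succeq0$ be a bounded kernel on $X$, and let $K'$ be a bounded continuous symmetric kernel. Suppose that for every $x$ there are at most two points $y$ with $K(x,y)\ne K'(x,y)$. Then $K'\succeq0$.
\end{lemma}
\begin{proof}
Take distinct points $x_1,\ldots,x_r$ with real weights $c_i$. Replace each $x_i$ by $N$ points within distance $1/N$ of it, each of weight $c_i/N$, so that all $rN$ points are distinct. On this weighted set the quadratic forms of $K$ and $K'$ differ by $O(1/N)$. The first is nonnegative, and the second tends to $\sum c_ic_jK'(x_i,x_j)$.
\end{proof}

\noindent{\bf 2.3. Invariant means.}
A {\em mean} on a set is a positive linear functional $\M$ on the space of {\em all} bounded functions on it, with $\M1=1$. A subscript indicates the variable. For a bounded function $\xi(x)$ with values in a Hilbert space, the vector $\M\xi$ is defined by $\langle\M\xi,\eta\rangle=\M_x\langle\xi(x),\eta\rangle$. It lies in the closed linear span of the values of $\xi$, and
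$$
\|\M\xi\|^2\le\bigl(\M\|\xi\|\bigr)^2\le\M\|\xi\|^2.
$$
The mean of a bounded family of operators is defined in the same way. It belongs to every von Neumann algebra that contains the family. Two means cannot be interchanged in general, but they can on inner products:
\begin{equation}\label{fubini}
\M_x\M'_y\langle\xi(x),\eta(y)\rangle=\langle\M\xi,\M'\eta\rangle=\M'_y\M_x\langle\xi(x),\eta(y)\rangle.
\end{equation}

By repeated use of the Markov--Kakutani theorem, a solvable group of continuous affine maps of a nonempty compact convex set has a fixed point. This gives the following three functionals.

\begin{itemize}
\item A rotation invariant mean $\M$ on $\T=\R/2\pi\mathbb Z$. Any such mean gives each arc its normalized length. So it equals $\frac1{2\pi}\int$ on Riemann integrable functions, and it does not depend on finitely many values of a function.

\item A mean $\E$ on $\R$ invariant under all maps $s\mapsto as+b$, $a\ne0$. A bounded set has infinitely many disjoint translates, so $\E g$ depends only on the values $g(s)$ for large $|s|$. We also apply $\E$ to functions defined only there. If $g(s)\to0$ as $|s|\to\infty$, then $\E g=0$.

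\item A positive linear functional $\Lambda$ on all bounded functions on $\R$ of bounded support, which extends the Riemann integral and satisfies $\Lambda_r\,g(ar+b)=|a|^{-1}\Lambda g$. Here the compact convex set consists of all positive extensions of the Riemann integral; it is nonempty by the Hahn--Banach theorem.
\end{itemize}

\section{Positive definite functions in $\Sp^2$}

In this section $G_k=G_k^{(3)}$. Let $\cP$ be the set of p.d. functions in $\Sp^2$ with $f(1)=1$. They satisfy $|f|\le1$, so the convex set $\cP$ is compact for pointwise convergence. Following the approach of \cite{CR}, we look for its extreme points.

\begin{theorem}\label{extreme}
Every extreme point of $\cP$ is one of the functions $G_k$, $k\in\Omega$.
\end{theorem}

An extreme $f$ satisfies the product formula of the Legendre polynomials, with an invariant mean in place of the integral (subsection 3.1). The difficulty is to show that this mean is an integral. In subsections 3.3--3.5 we prove that the mean is a Riemann integrable function of one of its two parameters, on an interval determined by the other. Subsection 3.2 allows us to make this interval almost all of $[-1,1]$.

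\medskip

\noindent{\bf 3.1. The product formula.}
Let $e=(0,0,1)$, and let $k_\theta$ be the rotation about $e$ through the angle $\theta$. We regard $SO(3)$ as an abstract group: its representations are not assumed to be continuous. For a unitary representation $\pi$ on a complex Hilbert space $H$ and $j\in\mathbb Z$, put
$$
H_j:=\{z\in H:\ \pi(k_\theta)z=e^{ij\theta}z\mbox{ for all }\theta\},\qquad P_j:=\M_\theta\,e^{-ij\theta}\pi(k_\theta).
$$
The operator $P_j$ maps $H$ into $H_j$, is the identity on $H_j$, and preserves $H_j^\perp$. So it is the orthogonal projection onto $H_j$, whichever invariant mean $\M$ is used.

\begin{lemma}\label{multone}
If $\pi$ is irreducible, then $\dim H_j\le1$ for all $j$.
\end{lemma}
\begin{proof}
This is Gelfand's argument. Let $r={\rm diag}(-1,1,1)$ and $g^\sharp:=rg^{-1}r$. This anti-automorphism of $SO(3)$ fixes the rotations $k_\theta$ and the rotations $g_\alpha$ about the second axis. Each $g$ has the form $k_\theta g_\alpha k_{\theta'}$, and then $g^\sharp=k_{\theta'}g_\alpha k_\theta$. Hence $A(g):=P_j\pi(g)P_j$ satisfies $A(g^\sharp)=A(g)$, and
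$$
A(g_1)A(g_2)=\M_\theta\,e^{-ij\theta}A(g_1k_\theta g_2)=\M_\theta\,e^{-ij\theta}A(g_2^\sharp k_\theta g_1^\sharp)=A(g_2)A(g_1)
$$
for any two rotations $g_1,g_2$. By the bicommutant theorem the span of the operators $\pi(g)$ is weakly dense in the algebra of bounded operators on $H$. So all bounded operators on $H_j$ commute.
\end{proof}

Let $f\in\cP$. There are a complex Hilbert space $H$ and unit vectors $w_x$, $x\in\Sp^2$, with dense span in $H$, such that
$$
\langle w_x,w_y\rangle=f(x\cdot y).
$$
The formula $\pi(g)w_x=w_{gx}$ defines a unitary representation. For $p,q\in[-1,1]$ put
$$
S_f(p,q):=\M_\theta\,f\Bigl(pq+\sqrt{(1-p^2)(1-q^2)}\,\cos\theta\Bigr).
$$
If $x\cdot e=p$ and $y\cdot e=q$, then $S_f(p,q)=\langle P_0w_x,w_y\rangle$. Thus {\em $S_f$ does not depend on the choice of the invariant mean $\M$.}

\begin{lemma}\label{product}
If $f$ is an extreme point of $\cP$, then $\pi$ is irreducible and
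\begin{equation}\label{prod}
P_0w_x=f(x\cdot e)\,w_e,\qquad S_f(p,q)=f(p)f(q).
\end{equation}
\end{lemma}
\begin{proof}
Let $P$ be an orthogonal projection that commutes with $\pi$. The numbers $\langle Pw_x,w_y\rangle$ and $\langle(I-P)w_x,w_y\rangle$ depend only on $x\cdot y$. So they are symmetric in $x,y$, hence real, and they define two p.d. functions with sum $f$. Both are multiples of $f$ by extremality. Therefore $P$ is a scalar, and $\pi$ is irreducible. By Lemma \ref{multone} we have $H_0=\mathbb Cw_e$, which gives \eqref{prod}.
\end{proof}

\noindent{\bf 3.2. Zeros of extreme functions.}
The next lemma was suggested by Wassermann's classification of ergodic actions of $SU(2)$ \cite{Was}. The proof does not use that classification.

\begin{lemma}\label{finite}
Let $f$ be an extreme point of $\cP$ with $f(p)\ne0$ for some $p\in(-1,1)$. Then $H_j=0$ for all but finitely many $j$.
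\end{lemma}
\begin{proof}
Let $D_\ell$ be the continuous irreducible representation of $SO(3)$ on a space $V_\ell$ of dimension $2\ell+1$. Take an orthonormal basis $\epsilon_j$, $|j|\le\ell$, with $D_\ell(k_\theta)\epsilon_j=e^{-ij\theta}\epsilon_j$. Let $\mathcal T_\ell$ be the space of bounded operators $T:H\to H\otimes V_\ell$ that intertwine $\pi$ and $\pi\otimes D_\ell$. Since $w_e$ is cyclic, $\langle Tw_e,T'w_e\rangle$ is an inner product on $\mathcal T_\ell$. Write $Tz=\sum_jT^jz\otimes\epsilon_j$. Then $T^jw_e\in H_j$, and
\begin{equation}\label{tensor}
T^jw_{ge}=\pi(g)\sum_{j'}D_\ell(g)_{jj'}\,T^{j'}w_e.
\end{equation}
Put
$$
\nu_\ell:=\dim\mathcal T_\ell,\qquad N_L:=\sum_{\ell\le L}\nu_\ell,\qquad \mu_L:=\#\{j:\ |j|\le L,\ H_j\ne0\}.
$$
We prove that, with $C$ independent of $L$,
\begin{equation}\label{two}
\sum_{\ell\le L}(2\ell+1)\,\nu_\ell\le C\mu_L,\qquad \mu_L\le N_{2L}.
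\end{equation}

For each $\ell\le L$ choose a finite orthonormal family $T_{\ell,i}$ in $\mathcal T_\ell$. Fix $j$. For complex numbers $c_{\ell,i}$, where $|j|\le\ell\le L$, let
$$
\psi(y):=\Bigl\|\sum_{\ell,i}c_{\ell,i}\,T_{\ell,i}^j\,w_y\Bigr\|,\qquad y\in\Sp^2.
$$
The unitary factor $\pi(g)$ in \eqref{tensor} does not change this norm. Hence $\psi$ is continuous. The Schur orthogonality relations give, for the normalized measure on $\Sp^2$,
$$
\|\psi\|_2^2=\sum_{\ell,i}\frac{|c_{\ell,i}|^2}{2\ell+1}.
$$

Let $(\mathcal A_p\psi)(y)$ be the usual average of $\psi$ over the circle $\{x:x\cdot y=p\}$. By \eqref{prod}, the invariant mean of the vectors $w_x$ over this circle is $f(p)w_y$. Therefore $|f(p)|\,\psi\le\mathcal A_p\psi$. The operator $\mathcal A_p$ multiplies a spherical harmonic $Y$ of degree $\ell$ by $G_\ell(p)$, and $\max|Y|\le\sqrt{2\ell+1}\,\|Y\|_2$. So
$$
|f(p)|^6\,\psi(e)^2\le\bigl((\mathcal A_p^3\psi)(e)\bigr)^2\le\|\psi\|_2^2\,\sum_{\ell=0}^\infty(2\ell+1)\,G_\ell(p)^6.
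$$
The series converges by \eqref{decay}. Thus $\psi(e)^2\le C\|\psi\|_2^2$, where $C$ depends only on $p$ and $f(p)$.

If $H_j\ne0$, it is spanned by one unit vector $z$, and $T^j_{\ell,i}w_e=a_{\ell,i}z$. The choice $c_{\ell,i}=(2\ell+1)\overline{a_{\ell,i}}$ gives
$$
\sum_{\ell,i}(2\ell+1)\,\|T_{\ell,i}^jw_e\|^2\le C.
$$
If $H_j=0$, the left side is zero. We sum over $|j|\le L$ and use $\sum_j\|T^j_{\ell,i}w_e\|^2=1$. This shows that all $\nu_\ell$ are finite and proves the first inequality in \eqref{two}.

Since $V_L\otimes V_L^*\cong V_0\oplus\cdots\oplus V_{2L}$, the commutant of $\pi\otimes D_L$ is linearly isomorphic to $\mathcal T_0\oplus\cdots\oplus\mathcal T_{2L}$ and has dimension $N_{2L}$. So $\pi\otimes D_L$ is a direct sum of at most $N_{2L}$ irreducible representations. By Lemma \ref{multone}, its space of vectors fixed by all $k_\theta$ has dimension at most $N_{2L}$. This space is $\bigoplus_{|j|\le L}H_j\otimes\epsilon_j$, which proves the second inequality.

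Now $\mu_L\le2L+1$ gives $\sum_{L/2<\ell\le L}\nu_\ell\le2C$, and hence $N_L=O(\log L)$. Using \eqref{two} again, we get $(2L+1)\nu_L\le CN_{2L}=O(\log L)$. So the integer $\nu_L$ is zero for large $L$. Then $N_L$ is bounded, and so is $\mu_L$.
\end{proof}

\begin{cor}\label{dense}
If $f$ is an extreme point of $\cP$, then the set $Z:=\{p\in(-1,1):f(p)\ne0\}$ is empty or dense in $[-1,1]$.
\end{cor}
\begin{proof}
Let $p\in Z$ and $x\cdot e=p$. Put
$$
g(\theta):=f\bigl(p^2+(1-p^2)\cos\theta\bigr)=\langle\pi(k_\theta)w_x,w_x\rangle,\qquad
g_0(\theta):=\sum_j\|P_jw_x\|^2e^{ij\theta}.
$$
By Lemma \ref{finite}, $g_0$ is a trigonometric polynomial. Its constant term is $f(p)^2\ne0$. We have $\M(g\psi)=\M(g_0\psi)$ for $\psi=e^{-ij\theta}$, and therefore for all continuous $\psi$. If $g$ vanished on an open arc, so would $g_0$, which is impossible. Hence $Z$ is dense in $[2p^2-1,1]$.

It follows that $Z$ is dense in $[2p_0^2-1,1]$, where $p_0:=\inf\{|p|:p\in Z\}<1$. If $p_0>0$, then $2p_0^2-1<p_0$, and $Z$ contains a point of $(0,p_0)$. This is a contradiction, so $p_0=0$.
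\end{proof}

\noindent{\bf 3.3. A representation of the multiplicative group.}
In subsections 3.3--3.5, $f$ is any element of $\cP$. Let $\R^\times$ be the abstract multiplicative group of nonzero real numbers. Fix $0<\delta<1/2$.

\begin{lemma}\label{mult}
There are a unitary representation $\rho$ of $\R^\times$ on a Hilbert space $\cH$, a vector $\xi$, and a cyclic vector $\eta$ such that
$$
\langle\rho(t)\xi,\eta\rangle=\beta(t)f(t),\qquad t\in\R^\times.
$$
Here $\beta:\R\to[0,1]$ is continuous, equals $1$ for $\delta\le|t|\le1-\delta$, and vanishes near $0$ and for $|t|\ge1-\delta/2$. (For $|t|>1$ the right side means $0$.)
\end{lemma}
\begin{proof}
The points $x(a)=(a,\sqrt{1-a^2},0)$ and $y(b)=(b,0,\sqrt{1-b^2})$ satisfy
$$
\langle w_{x(a)},w_{y(b)}\rangle=f(ab).
$$
The functional $\lambda(g):=\Lambda_r\bigl(g(r)/|r|\bigr)$ on bounded functions with compact support in $\R\setminus\{0\}$ is invariant under dilations. On the bounded $H$-valued functions with such support take the form $\lambda_r\langle\zeta(r),\zeta'(r)\rangle$. Dividing by the null vectors and completing, we get a Hilbert space on which $(\rho(t)\zeta)(r):=\zeta(tr)$ is a unitary representation.

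Let $J_1=\{r:\delta\le|r|\le1-\delta/2\}$ and $J_2=[1,1+\delta/2]$, and put
$$
\xi(r):={\bf 1}_{J_1}(r)\,w_{x(r)},\qquad \eta(r):=\frac{{\bf 1}_{J_2}(r)\,w_{y(1/r)}}{\log(1+\delta/2)}.
$$
Then the formula holds with
$$
\beta(t)=\frac1{\log(1+\delta/2)}\int_{J_2}{\bf 1}_{J_1}(tr)\,\frac{dr}r,
$$
and this function has the stated properties. Finally, let $\cH$ be the closed span of the vectors $\rho(t)\eta$, and replace $\xi$ by its projection to $\cH$.
\end{proof}

For $\zeta\in\cH$ put
$$
\varphi_\zeta(t):=\langle\rho(t)\zeta,\eta\rangle\quad(t\ne0),\qquad\varphi_\zeta(0):=0.
$$
Thus $\varphi_\xi=\beta f$. Since $\eta$ is cyclic, $\varphi_\zeta$ determines $\zeta$. Let $\cN$ be the von Neumann algebra generated by $\rho$. It is commutative, so $\|A^*\zeta\|=\|A\zeta\|$ for all $A\in\cN$.

\medskip

\noindent{\bf 3.4. A Bessel inequality.}
For $a,b\in\R$ define the following contractions in $\cN$:
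$$
\Gamma_{a,b}:=\E_s\,\rho\Bigl(\frac{(s-a)(s-b)}{s^2+1}\Bigr),\qquad
\Gamma_a:=\E_b\,\Gamma_{a,b},\qquad \Gamma:=\E_a\,\Gamma_a.
$$
Since the affine group is doubly transitive on $\R$, the operator $\Gamma_{a,b}$ depends very little on $a$ and $b$.

\begin{lemma}\label{bessel}
Let $\zeta\in\cH$. Then
\begin{equation}\label{bes}
\sum_{b\in\R}\|(\Gamma_{a,b}-\Gamma_a)\zeta\|^2\le\|\zeta\|^2\ \mbox{ for each $a$},\qquad
\sum_{a\in\R}\|(\Gamma_a-\Gamma)\zeta\|^2\le\|\zeta\|^2.
\end{equation}
If $\Gamma\zeta=\zeta$, then $\Gamma_{a,b}\zeta=\zeta$ for all $a,b$.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the Hilbert space obtained from the bounded $\cH$-valued functions on $\R$ with the form $\E_s\langle z(s),z'(s)\rangle$. Define isometries $U_a,V_b:\cH\to\mathcal L$ by
$$
(U_a\zeta)(s):=\rho\Bigl(\frac{s^2+1}{s-a}\Bigr)\zeta,\qquad (V_b\zeta)(s):=\rho(s-b)\zeta,
$$
and contractions $U:=\E_aU_a$, $V:=\E_bV_b$. Then $\Gamma_{a,b}=U_a^*V_b$, $\Gamma_a=U_a^*V$, and $\Gamma=U^*V$. For $b\ne b'$ the substitution $s\mapsto b'+(b'-b)s$ gives
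$$
V_{b'}^*V_b=\E_s\,\rho\Bigl(\frac{s-b}{s-b'}\Bigr)=\E_s\,\rho\Bigl(\frac{s+1}s\Bigr)=:T.
$$
Taking means in $b$ and $b'$, we get $V_{b'}^*V=V^*V_b=V^*V=T$. Hence $W_b:=V_b-V$ satisfies
$$
W_b^*W_b=I-V^*V,\qquad W_{b'}^*W_b=0\quad(b\ne b').
$$
So the $W_b$ are contractions with mutually orthogonal ranges, and $\sum_b\|W_b^*z\|^2\le\|z\|^2$ for $z\in\mathcal L$. Since
$$
\|(\Gamma_{a,b}-\Gamma_a)\zeta\|=\|(\Gamma_{a,b}-\Gamma_a)^*\zeta\|=\|W_b^*U_a\zeta\|,
$$
the first inequality follows. Next, $\Gamma_{a,b}=\Gamma_{b,a}$ gives $\Gamma_a-\Gamma=\E_b(\Gamma_{b,a}-\Gamma_b)$. When $a$ runs over a finite set, we obtain
$$
\sum_a\|(\Gamma_a-\Gamma)\zeta\|^2\le\E_b\sum_a\|(\Gamma_{b,a}-\Gamma_b)\zeta\|^2\le\|\zeta\|^2.
$$

Finally, let $\Gamma\zeta=\zeta$. Then $\|V\zeta\|\ge\|U^*V\zeta\|=\|\zeta\|$, so $W_b\zeta=0$ for all $b$. Thus $\Gamma_{a,b}\zeta$ does not depend on $b$, and by symmetry it does not depend on $a$. Therefore it equals its mean $\Gamma\zeta=\zeta$.
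\end{proof}

Let $\Pi$ be the orthogonal projection onto $\{\zeta:\Gamma\zeta=\zeta\}$. The mean ergodic theorem for contractions says that
\begin{equation}\label{ergodic}
\frac1N\sum_{k=0}^{N-1}\Gamma^k\zeta\to\Pi\zeta\qquad\mbox{in norm, for every }\zeta\in\cH.
\end{equation}
In particular, $\Pi\in\cN$.

\begin{lemma}\label{cont}
The function $\varphi_{\Pi\xi}$ is continuous on $\R\setminus\{0\}$.
\end{lemma}
\begin{proof}
Choose $\varepsilon>0$ with $(1-\delta/2)^2(1+\varepsilon^2)\le1$. Let $\Lm$ be the mean on $[-\varepsilon,\varepsilon]$ given by $\Lambda/(2\varepsilon)$. For $|r|\le\varepsilon$ put
$$
z(r,s):=\frac{s^2+2rs-1}{s^2+1}.
$$
As $|s|\to\infty$, this tends to $1$ uniformly in $r$. Consider two operators in $\cN$:
$$
R:=\Lm_r\E_s\,\rho(z(r,s)),\qquad R':=\E_s\Lm_r\,\rho(z(r,s)).
$$

We claim that $R\xi=R'\xi$. For $0<|c|\le1-\delta/2$ the number $c\,z(r,s)$ is the inner product of the unit vectors
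$$
\Bigl(\frac{s^2-1}{s^2+1},\,\frac{2s}{s^2+1},\,0\Bigr)\quad\mbox{and}\quad\bigl(c,\,cr,\,\sqrt{1-c^2-c^2r^2}\bigr).
$$
Also $\beta(cz(r,s))\to\beta(c)$ uniformly in $r$. So \eqref{fubini} gives
$$
\varphi_{R\xi}(c)=\beta(c)\,\Lm_r\E_sf(cz(r,s))=\beta(c)\,\E_s\Lm_rf(cz(r,s))=\varphi_{R'\xi}(c).
$$
For $|c|>1-\delta/2$ both $\varphi_{R\xi}(c)$ and $\varphi_{R'\xi}(c)$ vanish. The claim follows.

The polynomial $s^2+2rs-1$ has real roots. Hence $\E_s\rho(z(r,s))$ is one of the operators $\Gamma_{a,b}$, and $R\Pi=\Pi$ by Lemma \ref{bessel}. Therefore
$$
\Pi\xi=R\Pi\xi=\Pi R\xi=\Pi R'\xi=R'\Pi\xi.
$$

Let $\cH_c$ be the closed subspace of vectors $\zeta$ with $\|\rho(c)\zeta-\zeta\|\to0$ as $c\to1$. For large $|s|$, the map $r\mapsto z(r,s)$ is an affine bijection of $[-\varepsilon,\varepsilon]$ onto an interval $J\subset(0,\infty)$. So for any $\zeta\in\cH$,
$$
\Lm_r\,\rho(z(r,s))\zeta=|J|^{-1}\Lambda_t\bigl({\bf 1}_J(t)\,\rho(t)\zeta\bigr).
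$$
Applying $\rho(c)$, $c>0$, to this vector replaces $J$ by $cJ$. As $c\to1$, the function ${\bf 1}_{cJ}/|cJ|$ tends to ${\bf 1}_J/|J|$ in $L^1$, so the vector lies in $\cH_c$. Taking the mean in $s$, we see that $R'$ maps $\cH$ into $\cH_c$. Thus $\Pi\xi\in\cH_c$, which proves the lemma.
\end{proof}

\noindent{\bf 3.5. Means over circles.}

\begin{prop}\label{riemann}
Let $f\in\cP$ and $0<|p|<1$. Then $q\mapsto S_f(p,q)$ is Riemann integrable on the interval $Y:=\{q:\ p^2+q^2<1\}$.
\end{prop}
\begin{proof}
For $q\in Y$ put
$$
c_q(\theta):=pq+B_q\cos\theta,\qquad B_q:=\sqrt{(1-p^2)(1-q^2)}.
$$
Then $B_q>|pq|$ and $B_q\ge B:=|p|\sqrt{1-p^2}$. The function $c_q$ has two zeros $\pm\theta_q$, where $\theta_q\in(0,\pi)$ and $\cos\theta_q=-pq/B_q$. Since $p\ne0$, the map $q\mapsto\theta_q$ is injective.

Define $\vartheta(s)\in\T\setminus\{0\}$ by $s=\cot(\vartheta(s)/2)$. For $\theta\ne\pm\theta_q$, the expression $(s^2+1)\,c_q(\theta-\vartheta(s))$ is a quadratic polynomial in $s$ with leading coefficient $c_q(\theta)$. It vanishes when $\vartheta(s)=\theta\mp\theta_q$. Therefore
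\begin{equation}\label{factor}
c_q(\theta-\vartheta(s))=c_q(\theta)\,\frac{(s-a)(s-b)}{s^2+1},\qquad a=\cot\frac{\theta-\theta_q}2,\quad b=\cot\frac{\theta+\theta_q}2.
\end{equation}

Define means on $\T$ by $\M^{(0)}:=\M$ and $\M^{(k+1)}g:=\M^{(k)}_\theta\,\E_s\,g(\theta-\vartheta(s))$. All of them are rotation invariant. Fix $\delta$, take the objects of subsections 3.3 and 3.4, and put
$$
\Phi_k(\zeta;q):=\M^{(k)}_\theta\,\varphi_\zeta(c_q(\theta)),\qquad\zeta\in\cH,\ q\in Y.
$$

{\em Step 1. For every $k$ and $\zeta$,}
\begin{equation}\label{step}
\sum_{q\in Y}\bigl|\Phi_{k+1}(\zeta;q)-\Phi_k(\Gamma\zeta;q)\bigr|^2\le\|\eta\|^2\|\zeta\|^2.
\end{equation}
By \eqref{factor}, $\E_s\,\varphi_\zeta(c_q(\theta-\vartheta(s)))=\langle\rho(c_q(\theta))\Gamma_{a,b}\zeta,\eta\rangle$ for $\theta\ne\pm\theta_q$. After the rotation $\theta=\omega+\theta_q$ we get
$$
\bigl|\Phi_{k+1}(\zeta;q)-\Phi_k(\Gamma\zeta;q)\bigr|\le\|\eta\|\;\M^{(k)}_\omega\,\|(\Gamma_{a,b}-\Gamma)\zeta\|,
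$$
where now $a=\cot(\omega/2)$ and $b=\cot(\omega/2+\theta_q)$. By \eqref{bes}, the function $\omega\mapsto\|(\Gamma_a-\Gamma)\zeta\|$ exceeds any given positive number at only finitely many points, so its mean is zero. Thus we may replace $\Gamma$ by $\Gamma_a$ on the right side. For a fixed $\omega$, the number $a$ is the same for all $q$, while different $q$ give different $b$. Let $q$ run over a finite set, and ignore the finitely many $\omega$ at which $a$ or some $b$ is infinite. Then \eqref{bes} gives
$$
\sum_q\Bigl(\M^{(k)}_\omega\|(\Gamma_{a,b}-\Gamma_a)\zeta\|\Bigr)^2\le\M^{(k)}_\omega\sum_q\|(\Gamma_{a,b}-\Gamma_a)\zeta\|^2\le\|\zeta\|^2.
$$
This proves \eqref{step}. Applying it $k$ times, we find that
\begin{equation}\label{iter}
\Phi_k(\xi;\cdot)-\Phi_0(\Gamma^k\xi;\cdot)\in\ell^2(Y),
\end{equation}
where $\ell^2(Y)$ is the space of square summable functions on the set $Y$.

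{\em Step 2. There is a number $\gamma(\delta)$, which tends to $0$ with $\delta$, such that}
\begin{equation}\label{cut}
|\Phi_k(\xi;q)-S_f(p,q)|\le\gamma(\delta)\qquad\mbox{\em for all $k$ and all }q\in Y.
\end{equation}
Indeed, $S_f(p,q)=\M_\theta^{(k)}f(c_q(\theta))$ for every $k$, since $S_f$ does not depend on the invariant mean. The functions $f(c_q(\theta))$ and $\varphi_\xi(c_q(\theta))$ differ by at most $1$, and they are equal unless $|c_q(\theta)|<\delta$ or $|c_q(\theta)|>1-\delta$. This places $\cos\theta$ in one of three intervals of length at most $2\delta/B$. The corresponding arcs have total length $O(\sqrt{\delta/B})$, and \eqref{cut} follows.

{\em Step 3.} Average \eqref{iter} and \eqref{cut} over $k=0,\ldots,N-1$. Since $|\Phi_0(\zeta;q)|\le\|\zeta\|\,\|\eta\|$, it follows from \eqref{ergodic} that for a large $N$ there is $g\in\ell^2(Y)$ with
$$
\sup_{q\in Y}\,\bigl|S_f(p,q)-\Phi_0(\Pi\xi;q)-g(q)\bigr|\le\gamma(\delta)+\delta.
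$$
By Lemma \ref{cont},
$$
\Phi_0(\Pi\xi;q)=\frac1{2\pi}\int_0^{2\pi}\varphi_{\Pi\xi}(c_q(\theta))\,d\theta.
$$
By dominated convergence this bounded function of $q$ is continuous. The function $g$ is a uniform limit of functions with finite support. So both are Riemann integrable. Letting $\delta\to0$, we see that $S_f(p,\cdot)$ is a uniform limit on $Y$ of Riemann integrable functions.
\end{proof}

\noindent{\bf 3.6. Proof of Theorem \ref{extreme}.}
Let $f$ be an extreme point of $\cP$. Formula \eqref{prod} with $p=-1$ reads
\begin{equation}\label{parity}
f(-q)=f(-1)f(q).
\end{equation}
In particular, $f(-1)^2=1$. So if $f$ vanishes on $(-1,1)$, then $f=G_+$ or $f=G_-$.

Otherwise, by Corollary \ref{dense}, there are arbitrarily small $p\ne0$ with $f(p)\ne0$. For such $p$ we have $f=S_f(p,\cdot)/f(p)$. By Proposition \ref{riemann}, the bounded function $f$ is Riemann integrable on every compact subinterval of $(-1,1)$, and hence on $[-1,1]$.

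Now let $|p|,|q|<1$ be arbitrary. The function of $\theta$ in the definition of $S_f(p,q)$ is bounded and almost everywhere continuous, so its invariant mean is its normalized integral. With $\psi(y):=f(y\cdot e)$, formula \eqref{prod} becomes
$$
(\mathcal A_p\psi)(y)=f(p)\,\psi(y),\qquad y\ne\pm e.
$$
We integrate this against $G_k(y\cdot e)$, $k=0,1,\ldots$. Since $\mathcal A_p$ is self-adjoint on $L^2(\Sp^2)$, we get
$$
G_k(p)\,b_k=f(p)\,b_k\quad(|p|<1),\qquad b_k:=\int_{-1}^1f(t)\,G_k(t)\,dt.
$$
If all $b_k$ were zero, then $f$ would vanish almost everywhere, and $f(p)^2=S_f(p,p)=0$ for all $|p|<1$. This case has been excluded. So $f=G_k$ on $(-1,1)$ for some $k$, and \eqref{parity} gives $f(-1)=(-1)^k$. \qed

\section{An extension of the Schoenberg and Musin theorems}

\noindent{\bf 4.1. Schoenberg's theorem without continuity.}

\begin{theorem}\label{scalar}
Let $n\ge3$. An arbitrary function $f:[-1,1]\to\R$ is p.d. in $\Sp^{n-1}$ if and only if
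$$
f(t)=\sum_{k=0}^\infty a_kG_k^{(n)}(t)+a_+G_+(t)+a_-G_-(t),
$$
where all coefficients are nonnegative and have a finite sum. In particular, a p.d. function is continuous on $(-1,1)$ and has limits at $\pm1$.
\end{theorem}
\begin{proof}
Such a series is p.d., because each term is. For the converse we may assume $f(1)=1$, since $|f|\le f(1)$.

Let $n=3$. Make $\Omega$ a compact space in which the integers are isolated, the even integers converge to $+$, and the odd integers converge to $-$. For each $t$ the map $k\mapsto G_k^{(3)}(t)$ is continuous on $\Omega$. Hence the set of sums $\sum_{k\in\Omega}a_kG_k^{(3)}$ with $a_k\ge0$ and $\sum a_k=1$ is a continuous image of the weak$^*$ compact set of probability measures on $\Omega$. So it is a compact convex subset of $\cP$. It contains all extreme points by Theorem \ref{extreme}, and therefore equals $\cP$ by the Krein--Milman theorem.

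Let $n>3$. Then $f$ is also p.d. in $\Sp^2$, so $f=g+a_+G_++a_-G_-$, where $a_\pm\ge0$ and $g$ is continuous on $[-1,1]$. By Lemma \ref{perturb}, $g$ is p.d. in $\Sp^{n-1}$. It remains to apply Schoenberg's theorem to $g$.
\end{proof}

\noindent{\bf 4.2. The multivariate theorem.}
We pass to several variables by polarization, as Kuryatnikova and Vera \cite{KV} did for continuous kernels.

\begin{lemma}\label{param}
Let $d\ge3$ and let $X$ be any set. For $u,v\in X$ let $g_{u,v}=g_{v,u}$ be real functions on $[-1,1]$. The kernel $\bigl((u,a),(v,b)\bigr)\mapsto g_{u,v}(a\cdot b)$ on $X\times\Sp^{d-1}$ is positive semidefinite if and only if
$$
g_{u,v}(s)=\sum_{k\in\Omega}a_k(u,v)\,G_k^{(d)}(s),
$$
where $a_k\succeq0$ on $X$ and $\sum_ka_k(u,u)<\infty$ for every $u$. The kernels $a_k$ are unique, and
\begin{equation}\label{cs}
\sum_{k\in\Omega}|a_k(u,v)|\le\sqrt{g_{u,u}(1)\,g_{v,v}(1)}.
\end{equation}
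\end{lemma}
\begin{proof}
For such a series, $a_k(u,v)^2\le a_k(u,u)a_k(v,v)$ and the Cauchy--Schwarz inequality give \eqref{cs}. Each term is positive semidefinite by the Schur product theorem, and so is the sum.

Conversely, let the kernel be positive semidefinite. For $u_1,\ldots,u_r\in X$ and real $c_1,\ldots,c_r$, the function $\sum c_ic_j\,g_{u_i,u_j}$ is p.d. in $\Sp^{d-1}$. In particular, Theorem \ref{scalar} applies to $g_{u,u}+g_{v,v}\pm2g_{u,v}$. Subtracting, we get an expansion of $g_{u,v}$ with absolutely summable coefficients $a_k(u,v)$. Such expansions are unique (subsection 2.1). Hence the numbers $\sum c_ic_j\,a_k(u_i,u_j)$ are the coefficients of a p.d. function, and they are nonnegative by Theorem \ref{scalar}.
\end{proof}

\begin{theorem}\label{main}
Let $Q\subset\Sp^{n-1}$ have rank $m\le n-3$. An arbitrary function $F$ belongs to $\psd^*(\Sp^{n-1},Q)$ if and only if
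\begin{equation}\label{exp}
F(t,\bu,\bv)=\sum_{k\in\Omega}f_k(\bu,\bv)\,G_k^{(n,m)}(t,\bu,\bv),
\end{equation}
where $f_k\succeq0$ on $B^m$ for all $k\in\Omega$, and $\sum_kf_k(\bu,\bu)\,h_k(\bu)^2<\infty$ for every $\bu\in B^m$. The series converges absolutely, and uniformly in $t$ for fixed $\bu,\bv$. The value $f_k(\bu,\bv)$ is determined by $F$ whenever $h_k(\bu)h_k(\bv)\ne0$.
\end{theorem}
\begin{proof}
Put
$$
g_{\bu,\bv}(s):=F\bigl(\bu\cdot\bv+h(\bu)h(\bv)s,\,\bu,\,\bv\bigr).
$$
The map $(\bu,a)\mapsto(\bu,h(\bu)a)$ sends $B^m\times\Sp^{n-m-1}$ onto $\Sp^{n-1}$. So $F\in\psd^*(\Sp^{n-1},Q)$ if and only if $g_{\bu,\bv}(a\cdot b)\succeq0$. If \eqref{exp} holds, this follows from Lemma \ref{param} with
$$
a_k(\bu,\bv)=f_k(\bu,\bv)\,h_k(\bu)\,h_k(\bv).
$$

Conversely, let $F\in\psd^*(\Sp^{n-1},Q)$, and take the kernels $a_k$ from Lemma \ref{param}. If $|\bu|=1$ or $|\bv|=1$, then $g_{\bu,\bv}$ is constant, so $a_k(\bu,\bv)=0$ for all $k\ne0$. Put $f_k(\bu,\bv):=a_k(\bu,\bv)/(h_k(\bu)h_k(\bv))$ where the denominator is nonzero, and $f_k(\bu,\bv):=0$ elsewhere. Then $f_k\succeq0$ and \eqref{exp} holds. The statements on convergence and uniqueness also follow from Lemma \ref{param}.
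\end{proof}

\begin{remark}
Suppose that $F$ is continuous. Then $a_\pm=0$, and by orthogonality the other $a_k$ are continuous on $B^m\times B^m$. By Dini's theorem the series $\sum a_k(\bu,\bu)=F(1,\bu,\bu)$ converges uniformly, and hence so does \eqref{exp}. This recovers the expansion of \cite{Mus} for $m\le n-3$. The coefficients $f_k$ are continuous on the open ball, but they need not extend continuously to the closed one. For $m\ge1$, an example is the continuous function $(t-\bu\cdot\bv)/\sqrt{h(\bu)h(\bv)}$, extended by zero, whose coefficient $f_1$ is unbounded.
\end{remark}

\noindent{\bf 4.3. The remaining ranks.}
Let $\widehat\T$ be the compact group of all characters of the abstract group $\T$.

\begin{prop}\label{rest}
Let $Q\subset\Sp^{n-1}$ have rank $m\ge n-2$. Then $F\in\psd^*(\Sp^{n-1},Q)$ if and only if the following holds.
\begin{itemize}
\item For $m=n$: $F=f_0(\bu,\bv)$ with $f_0\succeq0$.
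\item For $m=n-1$: $F=f_0(\bu,\bv)+f_1(\bu,\bv)\,(t-\bu\cdot\bv)$ with $f_0,f_1\succeq0$.
\item For $m=n-2$: there are finite real regular Borel measures $\sigma_{\bu,\bv}$ on $\widehat\T$ such that $\sigma_{\bu,\bv}(A)\succeq0$ on $B^m$ for every Borel set $A$, and
$$
F\bigl(\bu\cdot\bv+h(\bu)h(\bv)\cos\theta,\,\bu,\,\bv\bigr)=\int_{\widehat\T}{\rm Re}\,\chi(\theta)\;d\sigma_{\bu,\bv}(\chi).
$$
\end{itemize}
For $m=n-2$ the class contains functions that are not Lebesgue measurable in $t$. So the condition $m\le n-3$ in Theorem \ref{main} cannot be replaced by $m\le n-2$.
\end{prop}
\begin{proof}
For $m=n$ we have $t=\bu\cdot\bv$, and there is nothing to prove. In the other two cases we repeat the proofs of Lemma \ref{param} and Theorem \ref{main}, with a classical fact in place of Theorem \ref{scalar}. A function $g$ on $\{\pm1\}$ is p.d. in $\Sp^0$ if and only if $g(s)=a_0+a_1s$ with $a_0,a_1\ge0$ (compare \cite[Remark 3.4]{Mus}). By Bochner's theorem for the discrete group $\T$, a real function $g$ is p.d. in $\Sp^1$ if and only if $g(\cos\theta)=\int\chi(\theta)\,d\sigma(\chi)$ for a finite positive regular measure $\sigma$ on $\widehat\T$. In both cases the representation is unique, also among signed coefficients or measures, so polarization applies. For sufficiency in the last case, note that each kernel ${\rm Re}\,\chi(\theta-\theta')$ is positive semidefinite, and approximate the integral by finite sums.

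Let $\chi$ be a discontinuous character of $\T$. The function $h(\bu)h(\bv)\,{\rm Re}\,\chi(\arccos s)$, with $s$ as in \eqref{ts}, belongs to the class. Since $\chi$ is a linear combination of translates of ${\rm Re}\,\chi$, and measurable characters are continuous, ${\rm Re}\,\chi$ is not measurable.
\end{proof}

\section{Positive definite functions in other spaces}

Lemma \ref{param} also describes all kernels $K\succeq0$ on $\R^n$ that are invariant under the orthogonal maps fixing $\R^m$ pointwise, for $m\le n-3$. One writes a point as $(\bu,ra)$ with $r\ge0$, $a\in\Sp^{n-m-1}$, and takes $X=\R^m\times[0,\infty)$. For kernels that depend only on the distance we obtain the following.

\begin{cor}\label{other}
Let $X$ be $\R^n$ with $n\ge3$, or a real, complex or quaternionic projective space of projective dimension at least $2$, or the Cayley plane. Let $\tau$ be its distance function, and let $g$ be any real function with $g(\tau(x,y))\succeq0$. Then
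$$
g=g_0+c\,{\bf 1}_{\{0\}},
$$
where $c\ge0$, $g_0$ is continuous, and $g_0(\tau(x,y))\succeq0$.
\end{cor}
\begin{proof}
In $\R^n$, restriction to a sphere of radius $R$ shows that $g(R\sqrt{2-2t})$ is p.d. in $\Sp^2$ for every $R>0$. A projective space in the list, scaled to have diameter $\pi/2$, contains an isometric copy of the real projective plane of the same diameter. So in that case $g(\arccos|t|)$ is p.d. in $\Sp^2$. In both cases Theorem \ref{scalar} shows that $g$ is continuous at every positive distance, and that $g(0+)$ exists and is at most $g(0)$. Put $c=g(0)-g(0+)$ and apply Lemma \ref{perturb}.
\end{proof}

For $\R^n$ this is Crum's theorem without measurability, and it is close to the rigidity statements in \cite{OAI,KKV}. The spheres and the spaces of Corollary \ref{other} include all compact connected two-point homogeneous spaces of dimension at least two. So Bochner's description extends to arbitrary functions on all of these spaces.

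\begin{cor}
Every positive definite class function on the abstract group $SU(2)$ is the sum of a continuous one and one supported on the center.
\end{cor}
\begin{proof}
Identify $SU(2)$ with the sphere $\Sp^3$ of unit quaternions. A class function has the form $f({\rm Re}\,x)$, and ${\rm Re}(y^{-1}x)=x\cdot y$. If it is positive definite, then $f$ is real, and Theorem \ref{scalar} applies with $n=4$.
\end{proof}

\section{Upper bounds for spherical codes}

Let $n\ge3$ and $0<\theta<\pi$. Suppose that $f_0>0$, that $f-f_0$ is p.d. in $\Sp^{n-1}$, and that $f\le0$ on $[-1,\cos\theta]$. Delsarte's bound says that a spherical code with minimal angle at least $\theta$ has at most $f(1)/f_0$ points. Its proof uses only finite sums, so it is valid for discontinuous $f$.

Theorem \ref{scalar} shows that such functions give nothing more. Indeed, $\tilde f=f-a_+G_+-a_-G_-$ is continuous, and $\tilde f-f_0$ is p.d. We have $\tilde f=f\le0$ on $(-1,\cos\theta]$, hence $\tilde f(-1)\le0$, and also $\tilde f(1)\le f(1)$.

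The multivariate bound \cite[Theorem 6.1]{Mus} uses functions that are symmetric in $m+2$ points. In Theorem \ref{main} the dependence on $\bu$ and $\bv$ can be arbitrarily irregular. With symmetry we get continuity in all variables.

\begin{theorem}
Let $0\le m\le n-3$. Let $F(p_1,\ldots,p_{m+2})$ be a symmetric real function of $m+2$ points of $\Sp^{n-1}$ that depends only on their Gram matrix. Suppose that $F(\cdot,\cdot,p_3,\ldots,p_{m+2})\succeq0$ for all $p_3,\ldots,p_{m+2}$. Then $|F|\le F(p,\ldots,p)$, and $F$ is continuous on the set of nonsingular Gram matrices.
\end{theorem}
\begin{proof}
The number $F_1:=F(p,\ldots,p)\ge0$ does not depend on $p$. Let $C\subset\Sp^{n-1}$ be finite, and suppose that $|F|$ attains its maximum on $C^{m+2}$ at $(x,y,Z)$. Since $F(x,y,Z)^2\le F(x,x,Z)\,F(y,y,Z)$, the maximum is also attained at $(x,x,Z)$. By symmetry we can replace all the points by $x$, one at a time. Hence $|F|\le F_1$.

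In the coordinates $x_{ij}=p_i\cdot p_j$, $i<j$, take a closed cube consisting of positive definite matrices. Fix all coordinates except $x_{12}$, and let $Q=\{p_3,\ldots,p_{m+2}\}$, which has rank $m$. By Theorem \ref{main} and \eqref{cs},
$$
F=\sum_{k\in\Omega}a_k\,G_k^{(n-m)}(s),\qquad\sum_{k\in\Omega}|a_k|\le F_1,
$$
where $s$ is the affine function of $t=x_{12}$ given by \eqref{ts}. On the cube, its slope is bounded and $|s|\le s_0$ for some $s_0<1$. By \eqref{decay}, the functions $G_k^{(n-m)}$, $k\in\Omega$, are equicontinuous on $[-s_0,s_0]$. So $F$ has a modulus of continuity in $x_{12}$ that is uniform on the cube. By symmetry the same holds for every $x_{ij}$, and therefore $F$ is continuous on the cube.
\end{proof}

\end{document}
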